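# A chameleon solver with guaranteed convergence for arbitrary sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chameleon field around a source of general shape has to be found numerically. Existing codes use relaxed Picard or Newton iterations, which have no guarantee of convergence and are validated on symmetric examples. We introduce a finite element solver that needs neither an initial guess nor a relaxation parameter. For any density distribution with contrast $\kappa$, on any mesh obeying the discrete maximum principle, it reaches relative accuracy $\delta$ at every node in $O(\ln^2\kappa+\ln\ln\delta^{-1})$ linear solves. The count is explicit, and is independent of the mesh, the source shape and the coupling. By contrast, we show that the Picard and Newton methods, started from the minimum of the effective potential, can need a power of $\kappa$ steps however they are relaxed. We also derive a rigorous stopping criterion and a pointwise bound on the discretisation error. Finally, we determine the largest fifth force that any source can exert at a distance $d$, in the limit of small $d$. It is approached by a thin spherical cap of half-angle $60^\circ$, and is $3\sqrt3/\pi\approx1.65$ times the force from the best sphere. All results are analytic.

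## 1 Introduction

Many models of dark energy contain a light scalar field which couples to matter and so mediates a fifth force. The chameleon [1] hides this force by acquiring a large mass in dense environments, and is the target of many laboratory and astrophysical searches [2]. The nonlinearity responsible for this screening also makes predictions difficult. Exact solutions exist for planar systems [3], but realistic sources must be treated numerically.

Briddon, Burrage, Moss and Tamosiunas addressed this need with SELCIE [4], which combines the finite element method (FEM) with a Picard or Newton iteration. They found sub-percent agreement with analytic profiles. For a general source, however, the user must choose a relaxation parameter, and accuracy is judged from the size of the residual. The later code femtoscope [5] added unbounded domains and a line search, and Ref. [6] developed non-uniform finite differences. Convergence is still obtained by tuning, for example by fixing the relaxation parameter at 0.4 [7] or by ramping a coupling [8]. To our knowledge, no chameleon solver comes with a bound on its number of iterations.

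In this work we give such a solver (Theorem 1). For the potential $V\propto\phi^{-n}$ and density contrast $\kappa$, it needs about $\ln^2\kappa/(n+1)$ linear solves. The existing iteration can need of order $\kappa^{1/(2n+2)}/\ln\kappa$ (Theorem 3). The idea is to add a logarithm to the inverse of the nonlinear term and then remove it gradually. The maximum principle controls both the drift of the solution and the progress of each Newton step, with constants that do not involve the mesh.

We also consider the question that motivated SELCIE: which source gives the largest force [9]? A genetic algorithm found umbrella-like shapes among rotationally symmetric sources [10]. Theorem 4 gives the exact optimum over all sources when the test particle is close to the source.

Our methods have several precedents. Monotone convergence of Newton's method for convex problems is classical [11], and recent global analyses of damped Newton methods assume growth conditions on the nonlinearity [12]. At high contrast the chameleon equation resembles an obstacle problem, for which active set iteration counts grow with mesh refinement [13]. For that problem on $N$ nodes, Vladu obtained $\tilde O(N^{1/3})$ interior point iterations [14]. Chen, Peng and Wang obtained near-linear running time by a different, randomised graph algorithm [15]. Our deformation is related to exponential penalties [16] and entropic regularisation [17]. Our error bounds use the maximum principle in the manner of Refs. [18, 19]. The new element is a deformation for which the whole iteration count can be bounded explicitly.

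Section 2 introduces the model and Section 3 its discretisation. The solver is constructed in Section 4, and its accuracy is discussed in Section 5. Section 6 compares it with existing methods and treats the optimal source. We conclude in Section 7.

**Conventions**: We use the dimensionless variables of Ref. [4], without hats. Functions of vectors, and inequalities between vectors, are understood node by node. Arithmetic is exact unless stated otherwise.

## 2 The chameleon model

For the potential $V=\Lambda^4(1+\Lambda^n/\phi^n)$ with $n\ge1$, the static field obeys
$$
\alpha\nabla^2\phi=\rho-f(\phi),\qquad f(\phi)=\phi^{-p},\qquad p=n+1 . \tag{2.1}
$$
The constant $\alpha>0$ combines $\Lambda$, the matter coupling, and the units of length and density [4]. The force on an unscreened test particle is proportional to $-\nabla\phi$.

We work in a bounded Lipschitz domain $\Omega$. The density is any measurable function with $0<\rho_{\min}\le\rho\le\rho_{\max}$, and the contrast is $\kappa=\rho_{\max}/\rho_{\min}$. On $\partial\Omega$ we impose either a vanishing normal derivative or smooth Dirichlet data lying between
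$$
\phi_-=\rho_{\max}^{-1/p}\qquad\text{and}\qquad\rho_{\min}^{-1/p}.
$$
These two constants are a subsolution and a supersolution. Equation (2.1) therefore has a solution between them, which is unique because $f$ is decreasing.

## 3 Finite element method

Let $e_i$ be the piecewise linear basis functions of a simplicial mesh with nodes $x_i$, and define
$$
M_{ij}=\int_\Omega\nabla e_i\cdot\nabla e_j\,dx,\qquad m_i=\int_\Omega e_i\,dx,\qquad \rho_i=\frac1{m_i}\int_\Omega\rho\,e_i\,dx .
$$
Nodes carrying Dirichlet data are *fixed*, and the others are *free*. A vector is *admissible* if it equals the data at the fixed nodes. We evaluate the nonlinear term at the nodes (mass lumping). The discrete field $\phi_h$ is then the positive admissible vector satisfying, at the free nodes,
$$
A\phi_h+\rho=f(\phi_h),\qquad (Au)_i=\frac{\alpha}{m_i}\sum_{j\ne i}(-M_{ij})(u_i-u_j). \tag{3.1}
$$

We assume throughout that
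$$
M_{ij}\le0\qquad\text{for every free node } i \text{ and every } j\neq i. \tag{3.2}
$$
This is the usual condition for a discrete maximum principle. It holds, for instance, if no cell has an obtuse dihedral angle, whatever the grading of the mesh. The solver uses only the form (3.1) with non-negative weights, so it also applies to Voronoi finite volume schemes.

Condition (3.2) gives $(Au)_i\ge0$ at any free node where $u$ attains its maximum. For a function $F$, we call $u$ a *subsolution* if $Au+\rho\le F(u)$ at free nodes and $u$ does not exceed the data at fixed nodes. A *supersolution* obeys the reverse inequalities. The following facts are standard.

**Lemma 1.**

(i) Let $c>0$. If $(A+c)z\ge0$ on a set of free nodes and $z\ge0$ at all other nodes, then $z\ge0$. In particular, if $z$ vanishes at the fixed nodes and $(A+c)z=cb$ with $0\le b\le B$ at the free nodes, then $0\le z\le B$.

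(ii) Let $F$ be smooth with $F'<0$. Every subsolution lies below every supersolution. If both exist, then $Au+\rho=F(u)$ has exactly one admissible solution, and it lies between them.

*Proof.* For (i), a negative minimum of $z$ would lie in the given set, and there $(A+c)z<0$. Applying this to $z$ and to $B-z$ gives the second statement. It also shows that $A+c$ is invertible on the free nodes.

For (ii), let $u$ be a subsolution and $v$ a supersolution. A positive maximum of $u-v$ would lie at a free node, where $0\le A(u-v)\le F(u)-F(v)<0$. Thus $u\le v$, which also gives uniqueness. For existence, let $C$ be the maximum of $|F'|$ on $[\min u,\max v]$. Map $y$ to the admissible solution $y'$ of $(A+C)y'=Cy+F(y)-\rho$. By (i) this map preserves order and sends the set $u\le y\le v$ into itself. Its iterates from $u$ therefore increase to a solution. ∎

It follows that $\phi_h$ exists and that $\phi_-\le\phi_h\le\rho_{\min}^{-1/p}$. Let $\phi_+$ be any known upper bound on $\phi_h$, and put
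$$
\ell=p\ln(\phi_+/\phi_-). \tag{3.3}
$$
The choice $\phi_+=\rho_{\min}^{-1/p}$ is always available, and gives $\ell=\ln\kappa$.

## 4 Nonlinear solvers

### 4.1 Picard and Newton methods

Suppose that the slope $c(t)=-F'(t)$ is positive and decreasing. The Newton step from an admissible vector $u$ is the admissible solution $v$ of
$$
Av+\rho=F(u)-c(u)(v-u). \tag{4.1}
$$
After multiplying row $i$ by $m_i$, this is a sparse, symmetric, positive definite system. For $F=f$ it is the step of both the Picard and the Newton solver of Ref. [4], which are equivalent [5]. Those solvers then replace $u$ by $(1-\omega)u+\omega v$, where $\omega$ is the relaxation parameter.

Let $w$ be the admissible solution of $Aw+\rho=F(w)$. Subtracting (4.1) gives
$$
[A+c(u)](w-v)=c(u)\,b,\qquad b=\int_0^{w-u}\left[1-\frac{c(u+t)}{c(u)}\right]dt .
$$
Since $c$ is decreasing, $b\ge0$ for either sign of $w-u$. Lemma 1(i) then gives
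$$
0\le w-v\le\max b . \tag{4.2}
$$

Progress is therefore set by the range of field values over which the slope stays roughly constant. For $F=f$ in dense matter this range is only about $\phi_-$, whereas the error may be as large as $\phi_+$. We will widen the range without moving the solution too far.

### 4.2 Deforming the field equation

The inverse of $f$ is $g_0(s)=s^{-1/p}$. With $s_0=\phi_+^{-p}$, define for $\varepsilon\ge0$
$$
g_\varepsilon(s)=s^{-1/p}-\varepsilon\ln(s/s_0),\qquad f_\varepsilon=g_\varepsilon^{-1},\qquad c_\varepsilon=-f_\varepsilon' . \tag{4.3}
$$
For $\varepsilon>0$, the function $g_\varepsilon$ is a decreasing bijection from $(0,\infty)$ to $\mathbb R$. Hence $f_\varepsilon$ is defined on the whole real line, and a negative iterate causes no breakdown. In terms of the Lambert function $W$,
$$
f_\varepsilon(t)=y^{-p},\qquad c_\varepsilon(t)=\frac{y^{-p}}{\varepsilon+y/p},\qquad y=p\varepsilon\,W\!\left(\frac{\phi_+}{p\varepsilon}\,e^{t/(p\varepsilon)}\right).
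$$

Let $w_\varepsilon$ be the admissible solution of $Aw+\rho=f_\varepsilon(w)$, so that $w_0=\phi_h$. To see that it exists, note that the constant $g_\varepsilon(\rho_{\max})=\phi_--\varepsilon\ell$ is a subsolution. Also $f(\phi_h)\ge s_0$, and $g_\varepsilon\le g_0$ on $[s_0,\infty)$. Hence $f_\varepsilon(\phi_h)\le f(\phi_h)$, and $\phi_h$ is a supersolution. Since $g_\varepsilon(s_0)=\phi_+$, Lemma 1(ii) gives
$$
\phi_--\varepsilon\ell\le w_\varepsilon\le\phi_h\le\phi_+,\qquad s_0\le f_\varepsilon(w_\varepsilon)\le\rho_{\max}. \tag{4.4}
$$

The next lemma shows that a residual measured in units of the field bounds the error, with constant one.

**Lemma 2.** Let $u$ be admissible, with $s=Au+\rho>0$ at the free nodes. Suppose that $a\le g_\varepsilon(s)-u\le b$ there, for constants $a\le0\le b$. Then $a\le w_\varepsilon-u\le b$ at every node.

*Proof.* Suppose that the maximum of $w_\varepsilon-u$ exceeds $b$. It is then attained at a free node, where $A(w_\varepsilon-u)\ge0$. At that node $f_\varepsilon(w_\varepsilon)\ge s$, so $w_\varepsilon\le g_\varepsilon(s)\le u+b$, a contradiction. The lower bound follows in the same way from the minimum. ∎

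This controls the drift of the solution as the deformation is removed.

**Lemma 3.** If $0\le\varepsilon'\le\varepsilon$, then $0\le w_{\varepsilon'}-w_\varepsilon\le(\varepsilon-\varepsilon')\ell$.

*Proof.* Take $u=w_{\varepsilon'}$ in Lemma 2, so that $s=f_{\varepsilon'}(w_{\varepsilon'})$ and
$$
g_\varepsilon(s)-u=-(\varepsilon-\varepsilon')\ln(s/s_0).
$$
By (4.4), the logarithm lies between $0$ and $\ln(\rho_{\max}/s_0)=\ell$. ∎

We write $N_\varepsilon(u)$ for the step (4.1) with $F=f_\varepsilon$, and set $\gamma=0.95$.

**Lemma 4.** Let $\varepsilon>0$ and $X\ge3$. If $u$ is admissible and $0\le w_\varepsilon-u\le X\varepsilon$, then
$$
0\le w_\varepsilon-N_\varepsilon(u)\le(X-\gamma)\varepsilon .
$$

*Proof.* Put $s=f_\varepsilon(t)$ and $a=s^{-1/p}/p$. Then $c_\varepsilon=s/(\varepsilon+a)$, and differentiation gives
$$
-\frac{d\ln c_\varepsilon}{dt}=\frac1{\varepsilon+a}\left[1+\frac{a}{p(\varepsilon+a)}\right].
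$$
The right-hand side is positive. It is at most $(1+a/\varepsilon)/(\varepsilon+a)=1/\varepsilon$. Thus $c_\varepsilon$ is decreasing, and $c_\varepsilon(u+t)\ge e^{-t/\varepsilon}c_\varepsilon(u)$ for $t\ge0$. In (4.2) we therefore have
$$
b\le\int_0^{X\varepsilon}(1-e^{-t/\varepsilon})\,dt=(X-1+e^{-X})\,\varepsilon .
$$
Since $e^{-3}<0.05$, the result follows. ∎

### 4.3 The continuation solver

Each Newton step reduces the error bound by $\gamma\varepsilon$, and lowering $\varepsilon$ by $\Delta\varepsilon$ increases it by at most $\ell\,\Delta\varepsilon$. We may therefore lower $\varepsilon$ by a fraction of order $1/\ell$ at every step. For a tolerance $0<\delta\le1/2$, define $q=1-\gamma/(\ell+3)$ and
$$
K_1=\left\lceil\frac{2\ell}{\gamma}\right\rceil,\qquad
K_2=\left\lceil\frac{\ell+3}{\gamma}\left(\frac\ell p+\ln(p+1)\right)\right\rceil,\qquad
K_3=\left\lceil\log_2\log_2\frac1\delta\right\rceil. \tag{4.5}
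$$
The solver has three stages.

1. Set $\varepsilon=\phi_+/(\ell+3)$, and set $u=\phi_--\varepsilon\ell$ at the free nodes. Repeat $u\leftarrow N_\varepsilon(u)$ a total of $K_1$ times.
2. Repeat the pair of updates $u\leftarrow N_\varepsilon(u)$, $\varepsilon\leftarrow q\varepsilon$ a total of $K_2$ times.
3. Set $u\leftarrow\max(u,\phi_-)$. Repeat $u\leftarrow\max(N_0(u),\phi_-)$ a total of $K_3$ times.

**Theorem 1.** For every $\alpha>0$, every density and boundary condition of Section 2, and every mesh satisfying (3.2), the solver uses $K_1+K_2+K_3$ linear solves. Its output satisfies
$$
0\le\phi_h-u\le\delta\,\phi_-\le\delta\,\phi_h
$$
at every node. After $j$ steps of the second stage, $0\le\phi_h-u\le\phi_+q^j$.

*Proof.* By (4.4), the initial vector obeys $0\le w_\varepsilon-u\le\phi_++\varepsilon\ell=(2\ell+3)\varepsilon$. By Lemma 4, each step of the first stage lowers the coefficient of $\varepsilon$ by $\gamma$ until it reaches 3, after which it stays at most 3. That stage therefore ends with
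$$
0\le w_\varepsilon-u\le3\varepsilon . \tag{4.6}
$$

The second stage preserves (4.6). Indeed, Lemmas 3 and 4 give
$$
0\le w_{q\varepsilon}-N_\varepsilon(u)\le\big[\,3-\gamma+(1-q)\ell\,\big]\varepsilon=3q\varepsilon ,
$$
where we used $\gamma=(1-q)(\ell+3)$. Combining (4.6) with Lemma 3 for $\varepsilon'=0$, after $j$ steps we have
$$
0\le\phi_h-u\le(\ell+3)\varepsilon=\phi_+q^j .
$$
Since $q\le e^{-\gamma/(\ell+3)}$, at $j=K_2$ this is at most $\phi_+e^{-\ell/p}/(p+1)=\phi_-/(p+1)$.

In the third stage, taking the maximum with $\phi_-$ keeps $u\le\phi_h$ and cannot increase the error. For $u\ge\phi_-$ and $t\ge0$,
$$
1-\frac{c_0(u+t)}{c_0(u)}=1-\left(1+\frac tu\right)^{-(p+1)}\le\frac{(p+1)\,t}{\phi_-}.
$$
Let $\xi=(p+1)\max(\phi_h-u)/(2\phi_-)$. By (4.2), each step replaces $\xi$ by at most $\xi^2$. Initially $\xi\le1/2$, so finally $\xi\le2^{-2^{K_3}}\le\delta$. The error is then at most $2\delta\phi_-/(p+1)\le\delta\phi_-$. ∎

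The linear systems need not be solved exactly. Suppose that a solve in the first two stages has error at most $\varepsilon/5$ at each free node. Subtracting $\varepsilon/5$ at those nodes restores the lower bound in Lemma 4, and weakens the upper bound by $2\varepsilon/5$. The analysis of those stages then holds with $\gamma=0.55$.

## 5 Using the solver

### 5.1 Stopping criterion

The count in Theorem 1 is a worst case, so it is useful to be able to stop early. Let $u$ be any positive admissible vector, let $v=N_0(u)$, and let $r=(v-u)/u$ be the relative update. Equation (4.1) reads $Av+\rho=u^{-p}(1-pr)$. Provided that $pr<1$ at every free node, equation (4.2) and Lemma 2 give
$$
0\le\phi_h-v\le\max_i\,u_i\left[(1-pr_i)^{-1/p}-1-r_i\right]. \tag{5.1}
$$
For small updates the bracket is approximately $(p+1)r_i^2/2$.

This test replaces the residual criterion of Ref. [4] by a guarantee, and it needs only quantities that a Picard step already computes. It also lets us alternate our solver with any relaxed Picard or Newton iteration, stopping when either is certified. The combination retains the guarantee of Theorem 1, and uses at most twice as many linear solves as the faster of the two.

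### 5.2 Discretisation error

It remains to compare $\phi_h$, regarded as a piecewise linear function, with the solution $\phi$ of (2.1). Take $\Omega$ to be polyhedral. Let $\psi_h$ be an admissible piecewise linear function with $\int\nabla(\psi_h-\phi)\cdot\nabla e_i\,dx=0$ at all free nodes. This is the FEM solution of the *linear* Poisson problem whose exact solution is $\phi$. Define
$$
E_h=\sup_\Omega|\psi_h-\phi|,\qquad O_h=\max_i\ \sup_{x\in\operatorname{supp}e_i}|\phi(x)-\phi(x_i)| .
$$

**Theorem 2.** The output $u$ of the solver satisfies
$$
\sup_\Omega|u-\phi|\le2E_h+O_h+\delta\phi_- .
$$

*Proof.* Testing (2.1) against $e_i$ gives $A\psi_h+\rho=s$, where $s_i=m_i^{-1}\int f(\phi)\,e_i\,dx$. This is an average of $f(\phi)$ over the support of $e_i$. Hence $g_0(s_i)$ lies between the extreme values of $\phi$ on that support, and
$$
|g_0(s_i)-\psi_h(x_i)|\le O_h+E_h .
$$
Lemma 2 gives $|\phi_h-\psi_h|\le O_h+E_h$ at the nodes, and so everywhere by linearity. Adding $E_h$ and the error from Theorem 1 completes the proof. ∎

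The error is thus at most twice that of a linear problem, plus the variation of the field across a cell. No factor of $\alpha$ or $\kappa$ multiplies either term. On a convex domain with quasi-uniform meshes, both terms vanish under refinement by the standard linear theory [20].

## 6 Comparison with known results

### 6.1 Cost of the relaxed Picard and Newton methods

Two natural initial guesses are the constant $\phi_-$ and the local minimum $\rho^{-1/p}$ of the effective potential. Both set $u=\phi_-$ inside a uniform source. We now show that no choice of relaxation, and hence no line search over $0<\omega\le1$, makes such a start efficient in general.

Let $H=\kappa^{1/p}\ge100$, $R=\sqrt H/2$ and $\alpha=1$. In up to three dimensions, take the box $|x|_\infty\le2R$ with $\phi=H$ on its boundary. Put $\rho=1$ in the cube $|x|_\infty\le R$ and $\rho=1/\kappa$ outside it, so that $\phi_-=1$. Use a uniform grid of any spacing $h\le1$ with a node at the origin. With the standard (Kuhn) triangulation, $-A$ is the usual finite difference Laplacian.

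**Theorem 3.** Let $u_0$ be admissible, with $0<u_0\le H$ everywhere and $u_0=1$ for $|x|_\infty\le R-1$. Let $u_{k+1}=(1-\omega_k)u_k+\omega_kN_0(u_k)$, for any $\omega_k\in(0,1]$ that keep the iterates positive. Then $\phi_h(0)\ge H/2$, but $u_k(0)\le5/4$ whenever
$$
k\le\frac{R-1}{D},\qquad D=\frac{\ln(6pH^{3/2})}{0.9}. \tag{6.1}
$$

*Proof.* The function $H-(4R^2-x_1^2)/2$ is at least $H/2$, and $A$ maps it to $-1$. It is therefore a subsolution, which proves the first claim. By (4.2), $N_0(u_k)\le\phi_h\le H$, so $0<u_k\le H$ for all $k$.

Put $z_k=u_k-1$, $\tau=1/(2pR)$ and $a_k=R-1-kD$. Let $Q_k$ be the set of nodes with $|x|_\infty\le a_k$. We show by induction that $|z_k|\le k\tau$ on $Q_k$ for all $k$ in the range (6.1). In this range $k\tau\le1/(2p)\le1/4$ and $Q_k$ contains the origin, so the theorem will follow. The case $k=0$ holds by assumption.

Define
$$
y=z_{k+1}-(1-\omega_k)z_k=\omega_k\,[N_0(u_k)-1].
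$$
The first expression shows that $|y|\le H$ everywhere. On $Q_k$ the nodal density is 1, so with $c=c_0(u_k)$ equation (4.1) gives
$$
(A+c)\,y=\omega_k\,c\,b,\qquad b=z_k-\frac{u_k(u_k^p-1)}{p}=z_k\,(1-u_k\xi^{p-1}),
$$
for some $\xi$ between 1 and $u_k$. Since $|z_k|\le1/(2p)$ there, we have $0<u_k\xi^{p-1}\le e^{1/2}$, and so $|b|\le k\tau$. We also have $c\ge pe^{-(p+1)/(2p)}\ge2e^{-3/4}>0.94$.

Now consider
$$
Y=\omega_kk\tau+H\sum_j\frac{\cosh(0.9\,x_j)}{\cosh(0.9\,a_k)},
$$
where the sum runs over the coordinates. For $h\le1$ we have $2(\cosh0.9h-1)/h^2<0.87$, so $(A+c)Y\ge\omega_kck\tau$ on $Q_k$. Outside $Q_k$ we have $Y\ge H$. Lemma 1(i), applied to $Y\pm y$, gives $|y|\le Y$.

On $Q_{k+1}$ it follows that $|y|\le\omega_kk\tau+6He^{-0.9D}=\omega_kk\tau+\tau$. Hence $|z_{k+1}|\le(1-\omega_k)k\tau+|y|\le(k+1)\tau$. ∎

The iteration is slow because each step penetrates only a logarithmic number of Compton wavelengths further into the source. Table 1 evaluates the two bounds.

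| Contrast $\kappa$ | This work, any source: at most | Relaxed Picard or Newton, source above: more than |
|---|---|---|
| $10^{17}$ | 1006 | 251 |
| $10^{24}$ | 1885 | $1.0\times10^4$ |
| $10^{30}$ | 2856 | $2.6\times10^5$ |

**Table 1.** Numbers of linear solves for $n=1$. The middle column is (4.5) with $\ell=\ln\kappa$ and $\delta=10^{-14}$. The last column is (6.1), and counts steps during which the central field is still wrong by many orders of magnitude.

At the contrast $10^{17}$ used in Ref. [4], these two bounds do not separate the methods, and the gain is the guarantee itself. They do separate at the larger contrasts, which are those of solid matter against interstellar gas or the cosmic mean density. A better upper bound $\phi_+$ lowers our count. For example, $\phi_+/\phi_-=10^3$ gives 178 solves. Theorem 3 makes no claim about initial guesses tailored to the source.

### 6.2 The optimal source shape

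The comparison principle also settles the shape problem of Refs. [4, 9, 10] at short distance. Fix $\alpha$, a domain $\Omega\subset\mathbb R^3$ with Dirichlet data, and a background density $\rho_{\rm bg}$ describing the empty apparatus. Let $\phi_{\rm bg}$ be its field. Place the test particle at an interior point, taken as the origin, and write $\Phi=\phi_{\rm bg}(0)$.

A *source at distance $d$* is any bounded density $\rho\ge\rho_{\rm bg}$ that equals $\rho_{\rm bg}$ for $|x|<d$. No symmetry or screening is assumed.

**Theorem 4.** With the supremum taken over all sources at distance $d$,
$$
\lim_{d\to0}\ \sup_\rho\ \frac{d\,|\nabla\phi(0)|}{\Phi}=\frac{3\sqrt3}{4\pi}\approx0.4135 . \tag{6.2}
$$
This value is approached by thin, dense spherical caps of radius $d$ and half-angle $\pi/3$, centred on the test particle.

The proof makes the electrostatic analogy of Ref. [21] exact in this limit, and then uses the classical method for a charged spherical bowl [22]. We write $G_\nu(x)=\int|x-y|^{-1}d\nu(y)$ for the potential of a measure $\nu$, and $|\nu|$ for its mass.

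**Lemma 5.** Let $\mathcal C$ be the cap $|y|=1$, $\theta\le\pi/3$, where $\theta$ is the polar angle. There is a positive measure $\nu$ on $\mathcal C$, with continuous potential and mass $3\sqrt3/(4\pi)$, such that
$$
G_\nu(y)\ge y_3/|y|^3\qquad\text{for }|y|\ge1,
$$
with equality on $\mathcal C$.

*Proof.* Let $S(\theta,\chi)=|2(\cos\theta-\cos\chi)|^{-1/2}$. We use the Mehler–Dirichlet formula and its Abel inverses [22]:
$$
P_l(\cos\theta)=\frac2\pi\int_0^\theta S\cos(l+\tfrac12)\chi\;d\chi, \tag{6.3}
$$
$$
\int_0^\chi S\,P_l(\cos\theta)\sin\theta\,d\theta=\frac{\sin(l+\frac12)\chi}{l+\frac12},\qquad
\int_\chi^\pi S\,P_l(\cos\theta)\sin\theta\,d\theta=\frac{\cos(l+\frac12)\chi}{l+\frac12}. \tag{6.4}
$$
On $[0,\pi]$ put $k(\chi)=\frac2\pi\max(\cos\frac{3\chi}2,0)$. This function decreases to zero at $\chi=\pi/3$ and vanishes thereafter. Give $\nu$ the surface density
$$
\sigma(\theta)=-\frac1{2\pi}\int_\theta^\pi S\,k'(\chi)\,d\chi .
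$$
It is non-negative and supported on $\mathcal C$. It is bounded because $|k'|$ is at most a constant times $\sin\chi$, so $G_\nu$ is continuous.

On the unit sphere, the Legendre coefficients of $G_\nu$ are $a_l=\int P_l\,d\nu$. The first identity in (6.4) and an integration by parts give
$$
a_l=\int_0^\pi k(\chi)\cos(l+\tfrac12)\chi\;d\chi .
$$
By the second identity, the function $\int_0^\theta S\,k\,d\chi$ has the same Legendre coefficients. It therefore equals $G_\nu$ on the sphere.

Comparing with (6.3) for $l=1$, we find $G_\nu\ge\cos\theta$ on the sphere, with equality for $\theta\le\pi/3$. The function $G_\nu-y_3/|y|^3$ is harmonic outside the sphere and vanishes at infinity, so it is non-negative there. Finally,
$$
|\nu|=a_0=\frac2\pi\int_0^{\pi/3}\cos\frac{3\chi}2\cos\frac\chi2\,d\chi=\frac{3\sqrt3}{4\pi}.\qquad∎
$$

*Proof of Theorem 4.* We first identify the limiting fields, then bound their gradients, and then show that the bound is approached.

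*The limit.* Take any sequence of sources with $d\to0$, and put $U_d(y)=\phi(dy)/\Phi$. The comparison principle gives $0<\phi\le\phi_{\rm bg}$. Along a subsequence, $U_d$ therefore converges weakly on bounded sets to a function $U$ on $\mathbb R^3$ with $0\le U\le1$. The field equation becomes
$$
\nabla^2U_d=\lambda\,(\Phi^p\rho-U_d^{-p}),\qquad\lambda=\frac{d^2}{\alpha\Phi^{p+1}}\to0 .
$$
Let $t=\lambda^{1/(p+1)}$, so that $\lambda t^{-p}=t$. Kato's inequality [23] states that $\nabla^2\max(U_d,t)\ge\mathbf 1_{\{U_d>t\}}\nabla^2U_d$ as distributions. Hence
$$
\nabla^2\max(U_d,t)\ge\lambda\Phi^p\rho\,\mathbf 1_{\{U_d>t\}}-t . \tag{6.5}
$$
Since $t\to0$, the limit $U$ is subharmonic.

Next consider a ball $|y-y_0|<r$ in which $\rho=\rho_{\rm bg}$, and choose $\eta>0$ with $6\eta/r^2\le\eta^{-p}/2$. For small $d$, the function $\eta t\,(1-|y-y_0|^2/r^2)$ is a subsolution in this ball, and it vanishes on the boundary. Thus $U_d(y_0)\ge\eta t$, and $\nabla^2U_d=O(t)$ uniformly on compact sets away from the source. By interior elliptic estimates, $U_d$ and its gradient converge locally uniformly there, and $U$ is harmonic there.

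Let $V$ be the superharmonic representative of $1-U$, so that $0\le V\le1$ everywhere. The Riesz decomposition [24] gives $V=V_\infty+G_\mu$, with a constant $V_\infty\ge0$ and a positive measure $\mu$ on $|y|\ge1$. Along the subsequence, $d|\nabla\phi(0)|/\Phi\to|\nabla V(0)|$.

*Upper bound.* Choose the polar axis along $\nabla V(0)$. By Lemma 5 and the symmetry of the Coulomb kernel,
$$
|\nabla V(0)|=\int\frac{y_3}{|y|^3}\,d\mu\le\int G_\nu\,d\mu=\int G_\mu\,d\nu\le|\nu| .
$$
The sequence of sources was arbitrary, so the upper limit in (6.2) is at most $|\nu|$.

*Lower bound.* Let $\mathcal K$ be the thickened cap $1\le|y|\le1+\zeta$, $\theta\le\pi/3$. Take $\rho=\rho_{\rm bg}+d^{-3}$ on $d\mathcal K$, and $\rho=\rho_{\rm bg}$ elsewhere. Then $\lambda\Phi^p\rho\to\infty$ on $\mathcal K$. Testing (6.5) against a fixed non-negative cutoff function shows that the volume of $\mathcal K\cap\{U_d>t\}$ tends to zero. Hence $V=1$ almost everywhere on $\mathcal K$.

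In fact $V=1$ at every point of $\mathcal K$. This is because $V$ is lower semicontinuous and is the limit of its averages over small balls, and $\mathcal K$ fills a positive fraction of those balls.

To fix the behaviour at infinity, let $C=(1+\zeta)\sup\phi_{\rm bg}$. The function $\phi_{\rm bg}-Cd/|x|-\phi$ is negative on $\partial\Omega$ and for $|x|\le(1+\zeta)d$. Elsewhere its Laplacian is $[f(\phi)-f(\phi_{\rm bg})]/\alpha\ge0$, so it is nowhere positive. This gives $V\le C/(\Phi|y|)$, and so $V_\infty=0$.

Thus $V=G_\mu$ with $\mu$ supported on $\mathcal K$, and $|\mu|\le(1+\zeta)V(0)\le1+\zeta$. Since $G_\mu=1$ on $\mathcal C$, we have $\int G_\nu\,d\mu=|\nu|$. Therefore
$$
\partial_3V(0)\ge|\nu|-(1+\zeta)\max_{\mathcal K}\left(G_\nu-\frac{y_3}{|y|^3}\right).
$$
By Lemma 5 the maximum tends to zero as $\zeta\to0$, which completes the proof. ∎

For a screened sphere of radius $rd$, the same limit gives $d|\nabla\phi(0)|/\Phi=r/(1+r)^2\le1/4$. At short distance, shaping the source can therefore improve on the best sphere by a factor of $3\sqrt3/\pi\approx1.65$ and no more, for every $n$. The optimal cap accounts for the umbrella shapes of Ref. [10], and for their reported insensitivity to the potential.

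The factor of 2.45 quoted in Ref. [10] uses a different baseline, a sphere with the same volume as the source. For orientation, take $d=0.05$ and the central value $\Phi=0.69$ of an empty unit chamber with $n=1$ [4]. Equation (6.2) then gives $|\nabla\phi|\approx5.7$, while Ref. [10] found 5.07 and 5.16 for shapes constrained to have volume 0.01. We have not bounded the corrections at finite $d$.

## 7 Conclusion

We have given a chameleon solver that converges for every source in an explicit number of linear solves. That number is quadratic in the logarithm of the density contrast, and does not depend on the mesh or on $\alpha$. The relaxed Picard and Newton iterations, from the natural initial guesses, can need a power of the contrast. Each step of the new solver has the same matrix structure as an existing Picard step, and its output comes with a pointwise error bound. We have also found the exact short-distance limit on the fifth force from any source, and a shape that approaches it.

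The convergence results require mass lumping and the mesh condition (3.2), which a general tetrahedral mesh need not satisfy. We have not implemented the solver, and make no claim about its typical running time. It would be useful to know whether the $\ln^2\kappa$ scaling can be reduced, and to calculate the corrections to (6.2) at finite distance.
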